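\documentclass[12pt, a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts,esint}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\nn}{{\mathfrak n}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title{A short construction of weak solutions \\
for a viscous model of fluid-bubbles interaction}
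\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Burtea and G\'erard-Varet introduced a Navier-Stokes model for spherical gas
bubbles that translate and dilate in an incompressible liquid, and proved that it
has Leray solutions until the first collision. We give a much shorter proof of
their theorem. It uses one Galerkin approximation, in which the centers and radii
are among the unknowns of the differential system, and one passage to the limit.
An exact Korn identity, valid however close the bubbles are, controls the velocity
gradient up to the collision time.
\end{abstract}

\section{A model for spherical bubbles in a viscous fluid}

Gas bubbles carried by a liquid change their volume as well as their position, and
this accounts for much of their acoustic behaviour \cite{Leighton,Prosperetti}.
Their complete description is a free boundary problem, with one unknown surface per
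bubble. It is tempting to treat the bubbles as balls. As the free boundary problem
does not preserve sphericity, the balance of stresses at the interfaces must then
be weakened.

Burtea and G\'erard-Varet \cite{BGV} proposed the following way of doing so. The
bubbles are the balls $B_i(t)=B(x_i(t),r_i(t))$, $i\in\overline{1,N}$, and the liquid
fills $\Omega(t)=\R^3\setminus\cup_i\overline{B_i(t)}$. Given $\nu>0$, $\gamma>1$ and
$c_1,\dots,c_N>0$, the equations are
\begin{equation}\label{main}
\begin{aligned}
\pa_t u+u\cdot\na u+\na p-\nu\Delta u=0,\qquad \dv u=0
  &\qquad\text{in }\Omega(t),\\
u\cdot\nn=\dot r_i+\dot x_i\cdot\nn,\qquad \mathrm T\nn\times\nn=0
  &\qquad\text{on }\pa B_i(t),\\
\fint_{\pa B_i(t)}\mathrm T\nn\cdot\nn=-\frac{c_i}{4\pi}r_i^{-3\gamma},\qquad
\fint_{\pa B_i(t)}\mathrm T\nn=0
  &\qquad\text{for }i\in\overline{1,N}.
\end{aligned}
\end{equation}
Here $\mathrm T=2\nu\D(u)-p\,\mathrm{Id}$, $\D(u)$ is the symmetric gradient, and
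$\nn=(x-x_i)/r_i$ points out of the bubble. Inviscid models of this kind are derived
from the least action principle in \cite{BGV2}. A different model, with a
compressible surrounding fluid, was introduced in \cite{HMS}; for weak solutions in
the compressible setting see \cite{LH}.

The main theorem of \cite{BGV} states that \eqref{main} has weak solutions up to
collision. The proof given there, which is the only one we know of, prescribes the
motion of the bubbles on small time steps, using the velocity computed at the
previous step. This leads to an auxiliary system with modified boundary conditions.
That system is solved on truncated domains by a Galerkin method built on transported
Stokes eigenfunctions and harmonic fields. Three successive limits follow.
Compactness rests on an Aubin-Lions lemma for moving domains \cite{Moussa}, on the
dependence of Neumann problems on the domain, and on $H^2$ bounds for the centers
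and radii.

Our aim is to prove the same theorem without any of these steps. After a change of
variables, \eqref{main} becomes an evolution equation in a fixed Hilbert space, to
which Hopf's argument for the Navier-Stokes equations \cite{Hopf} applies. No result
of \cite{BGV} is used.

The tools are classical, and we claim novelty only for their arrangement. The Piola
transform was applied to fluids in prescribed moving domains by Inoue and Wakimoto
\cite{IW}, and combined with Galerkin's method by Miyakawa and Teramoto \cite{MT}.
Changes of variables that follow a body only in its vicinity are standard in
fluid-solid problems \cite{Takahashi}. For a single rigid body with slip, a Galerkin
method can be run in the frame of the body \cite{PS}; in a bounded container,
penalization and a fixed point are used in \cite{GVH}. The constructions closest to
ours come from fluid-shell interaction \cite{LR,MS,MR}. There, Galerkin bases are
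carried along by the Piola transform and the geometry is recovered by a fixed point,
which in \cite{MS} is performed at the discrete level. Finally, the Piola transform
already appears in \cite{BGV}, where it moves the tangential part of the basis, and
where it is observed to preserve the constraints on test fields. We apply this
observation to the unknown itself.

\section{Statement of the main result}

\subsection{Functional spaces}

A configuration is a vector $q=(X,R)=(x_i,r_i)_{i\in\overline{1,N}}$ of $\R^{4N}$,
a space that we equip with the norm $|q|=\max_i(|x_i|+|r_i|)$. We set
\[
\delta(q):=\min\Big(\min_i r_i,\ \min_{i\neq j}\big(|x_i-x_j|-r_i-r_j\big)\Big),
\qquad \mathcal A:=\{q:\ \delta(q)>0\}.
\]
Note that $|\delta(q)-\delta(q')|\le2|q-q'|$. For $q\in\mathcal A$, let
$\Omega_q:=\R^3\setminus\cup_i\overline{B_i}$, with $B_i=B(x_i,r_i)$.

The energy space $H_q$, denoted $L^2_{\mathrm{dil}}(\Omega_q)$ in \cite{BGV}, consists
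of the divergence-free fields $u\in L^2(\Omega_q)$ whose normal trace on each
$\pa B_i$ has the form $s_i+v_i\cdot\nn$, with $s_i\in\R$ and $v_i\in\R^3$. This
means that
\begin{equation}\label{defH}
-\int_{\Omega_q}u\cdot\na f=\sum_{i=1}^N\int_{\pa B_i}(s_i+v_i\cdot\nn)\,f
\qquad\forall f\in C_c^\infty(\R^3).
\end{equation}
The coefficients are determined by $u$, and we write
\[
\ell_qu:=(v_i,s_i)_{i\in\overline{1,N}}\in\R^{4N},
\qquad V_q:=H_q\cap H^1(\Omega_q).
\]
The kinematic condition in \eqref{main} thus reads $\dot q=\ell_qu$. Given a path
$t\mapsto q(t)$, we put $\Omega(t):=\Omega_{q(t)}$ and
$Q(a,b):=\{(t,x):\ a<t<b,\ x\in\Omega(t)\}$.

\subsection{Definition of weak solutions}

The potential energy of the gas and the total energy are
\[
U(q):=\sum_{i=1}^N\frac{c_i}{3\gamma-3}\,r_i^{3-3\gamma},\qquad
\mathcal E(q,u):=\frac12\int_{\Omega_q}|u|^2+U(q).
\]
For $\psi\in H_q$, the work of the gas pressure is
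$\sum_ic_ir_i^{2-3\gamma}\fint_{\pa B_i}\psi\cdot\nn=-\na U(q)\cdot\ell_q\psi$.
The variational form of \eqref{main} is therefore
\begin{equation}\label{VF}
\int_{\Omega(t)}u(t)\cdot\psi(t)-\int_{\Omega(0)}u_0\cdot\psi(0)
=\int_0^t\cR(u,\psi)\,ds,
\end{equation}
where, at each time,
\[
\cR(u,\psi):=\int_{\Omega_q}\Big(u\cdot(\pa_t\psi+u\cdot\na\psi)
-2\nu\,\D(u):\D(\psi)\Big)-\na U(q)\cdot\ell_q\psi .
\]
We call \emph{test field on $(a,b)$} any $\psi\in H^1(Q(a,b))$ such that
$\psi(t)\in H_{q(t)}$ for a.e.\ $t$. Its values at given times are understood as
traces.

\begin{definition}\label{defweak}
Let $0<T<\infty$, $q_0\in\mathcal A$, $u_0\in H_{q_0}$ and
$E_0:=\mathcal E(q_0,u_0)$. A pair $(q,u)$ is a weak solution of \eqref{main} on
$[0,T)$ with data $(q_0,u_0)$ if
\begin{itemize}
\item[i)] $q\in W^{1,\infty}_{loc}([0,T);\R^{4N})$, $q(0)=q_0$, and
$q(t)\in\mathcal A$ for all $t<T$;
\item[ii)] $u\in L^\infty(0,T;L^2(\Omega))$ and $\na u\in L^2(Q(0,T))$;
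\item[iii)] $u(t)\in H_{q(t)}$ and $\dot q(t)=\ell_{q(t)}u(t)$ for a.e.\ $t$;
\item[iv)] for every test field $\psi$ on $(0,T)$, \eqref{VF} holds for a.e.\ $t$;
\item[v)] for a.e.\ $t$,
\begin{equation}\label{energy}
\mathcal E(q(t),u(t))+2\nu\int_0^t\int_{\Omega(s)}|\D(u)|^2\,ds\le E_0 .
\end{equation}
\end{itemize}
\end{definition}

This is \cite[Definition 2.2]{BGV}, with the dissipation integrated in time as in
\cite[(4.1)]{BGV}. Every test field admitted there is a test field in our sense.

\begin{remark}\label{remconv}
Since $u$ is not known to belong to $L^4(Q(0,T))$, the convective term in \eqref{VF}
is to be read as an iterated integral, first in $x$ and then in $s$. We check in
\eqref{convective} that it converges for all test fields.
\end{remark}

\subsection{Existence of weak solutions up to collision}

\begin{theorem}[{\cite[Theorem 2.4]{BGV}}]\label{thm}
Let $q_0\in\mathcal A$ and $u_0\in H_{q_0}$. There exist $T_*\in(0,+\infty]$ and a
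pair $(q,u)$, defined on $[0,T_*)$, which is a weak solution of \eqref{main} on
$[0,T)$ with data $(q_0,u_0)$ for every finite $T\le T_*$. If $T_*<+\infty$, then
\begin{equation}\label{collision}
\lim_{t\to T_*}\ \min_{i\neq j}\big(|x_i(t)-x_j(t)|-r_i(t)-r_j(t)\big)=0 .
\end{equation}
\end{theorem}

\begin{remark}
The statement in \cite{BGV} has a lower limit in \eqref{collision}. Our proof also
gives that $q$ is $C^1$ and that iii), iv), v) hold at every time. It neither needs
nor addresses the $H^2$ bound on $q$ obtained in \cite{BGV} in the course of the
proof.
\end{remark}

\section{Strategy of proof}

The theorem will follow by iterating a local statement with an explicit existence
time.

\begin{proposition}\label{local}
There is an absolute constant $\kappa>0$ with the following property. Let
$q_0\in\mathcal A$, $u_0\in H_{q_0}$, $E\ge E_0:=\mathcal E(q_0,u_0)$, and
\[
\tau:=\kappa\,\delta(q_0)^{5/2}E^{-1/2}.
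\]
There exist $q\in C^1([0,\tau];\mathcal A)$ and a field $u$, with
$u,\na u\in L^2(Q(0,\tau))$, such that $q(0)=q_0$, $u(0)=u_0$, and for every
$t\in[0,\tau]$:
\begin{itemize}
\item[a)] $u(t)\in H_{q(t)}$, $\dot q(t)=\ell_{q(t)}u(t)$ and
$\delta(q(t))\le2\delta(q_0)$;
\item[b)] inequality \eqref{energy} holds;
\item[c)] identity \eqref{VF} holds for all test fields on $(0,t)$.
\end{itemize}
\end{proposition}

Its proof rests on three observations.

First, for $q$ near $q_0$, an explicit Piola transform identifies the whole space
$H_q$ with $H_{q_0}$, and $V_q$ with $V_{q_0}$. There is no need to split off a
harmonic part.

Second, this transform depends on the current value of $q$ only. We can thus append
the equation $\dot q=\ell_qu$ to the Galerkin equations and obtain an autonomous
differential system. The approximate bubbles then move with the approximate fluid,
so that the energy identity is exact.

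Third, the Galerkin equations bound the time derivative of each momentum
$\int u^n\cdot\psi$, for $\psi$ in the transported basis. As in \cite{Hopf}, this
gives weak convergence of the velocity at every time, which suffices for all the
nonlinear terms. Any Hilbert basis of $V_{q_0}$ will do, so that the domain need
not be truncated.

Besides the Sobolev, trace and Rellich theorems, the only result we borrow on
function spaces is the following \cite[Theorem III.2.3]{Galdi}: \emph{in a smooth
exterior domain, every divergence-free $L^2$ field with zero normal trace is an
$L^2$ limit of smooth divergence-free fields with compact support in the domain.}

\section{Preliminaries}

\subsection{Estimates for a given configuration}

Fix $\chi\in C^\infty(\R;[0,1])$ with $\chi=1$ on $(-\infty,0]$, $\chi=0$ on
$[\frac13,+\infty)$ and $|\chi'|\le4$. For $q\in\mathcal A$, let
\[
\chi_i^q(x):=\chi\Big(\frac{|x-x_i|-r_i}{\delta(q)}\Big).
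\]
These functions are smooth, have disjoint supports, and $\chi^q_i=1$ on
$\overline{B_i}$. As $\delta(q)\le r_i$, we have $|x-x_i|\le\frac43r_i$ on the support
of $\chi_i^q$. Hence, for any constant $a$ and linear map $\Lambda$, both scalar or
both vector valued, and with operator norms,
\begin{equation}\label{cutoff}
\Big|\na\Big(\chi_i^q\,\Big(a+\Lambda\frac{x-x_i}{r_i}\Big)\Big)\Big|
\le\frac{7}{\delta(q)}\,(|a|+|\Lambda|).
\end{equation}

\begin{lemma}\label{lemH}
There is an absolute constant $C_0$ such that, for all $q\in\mathcal A$ and
$u\in H_q$,
\begin{equation}\label{speed}
|\ell_qu|\le C_0\,\delta(q)^{-3/2}\|u\|_{L^2(\Omega_q)} .
\end{equation}
Moreover, $H_q$ is closed in $L^2(\Omega_q)$ and $V_q$ is dense in $H_q$.
\end{lemma}

\begin{proof}
Take $f=\chi_i^q\,(s_i+v_i\cdot(x-x_i)/r_i)$ in \eqref{defH}. Within $\Omega_q$, this
function is supported in a shell of volume at most $Cr_i^2\delta(q)$. By
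\eqref{cutoff},
\[
4\pi r_i^2\Big(s_i^2+\frac{|v_i|^2}3\Big)
\le C\,(|s_i|+|v_i|)\,r_i\,\delta(q)^{-1/2}\|u\|_{L^2},
\]
and \eqref{speed} follows from $r_i\ge\delta(q)$. By \eqref{speed}, relation
\eqref{defH} passes to $L^2$ limits, so $H_q$ is closed.

By the result quoted from \cite{Galdi}, the closure of $V_q$ contains $\ker\ell_q$. It
remains to see that $\ell_q(V_q)=\R^{4N}$. Given $(v_i,s_i)_i$, let
$g_i:=s_ir_i^2(x-x_i)/|x-x_i|^3$, a divergence-free element of $H^1(\Omega_q)$. On the
ball $B(x_j,r_j+\delta(q)/2)$, the field $v_j-\sum_{i\ne j}g_i$ is smooth and
divergence-free, hence equal to $\curl a_j$ for some smooth $a_j$. Then
$\sum_ig_i+\sum_j\curl(\chi_j^qa_j)$ belongs to $V_q$ and equals $v_j+s_j\nn$ on
$\pa B_j$.
\end{proof}

Condition ii) of Definition \ref{defweak} is required up to the collision time, when
the fluid domain may become singular. We therefore need a Korn inequality whose
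constant does not depend on $q$. It comes from a classical integration by parts, see
\cite[Theorem 3.1.1.1]{Grisvard} and \cite{DV}, in which the boundary term turns out
to have a sign.

\begin{lemma}\label{lemKorn}
Let $q\in\mathcal A$, $u\in V_q$ and $\ell_qu=(v_i,s_i)_i$. Then
\[
2\int_{\Omega_q}|\D(u)|^2=\int_{\Omega_q}|\na u|^2
+\sum_{i=1}^N\frac1{r_i}\int_{\pa B_i}\big(|u-v_i|^2+s_i^2\big).
\]
In particular, $\|\na u\|_{L^2}^2\le2\|\D(u)\|_{L^2}^2$.
\end{lemma}

\begin{proof}
Let first $u$ be any smooth field on $\overline{\Omega_q}$ with bounded support. We
have
\[
2|\D(u)|^2-|\na u|^2-(\dv u)^2=\dv\big(u\cdot\na u-u\dv u\big).
\]
On $\pa B_i$, write $u=u_\top+u_\nn\nn$ with $u_\top$ tangential, and let $\na_\top$,
$\dv_\top$ be the surface gradient and divergence. Since
$u_\top\cdot\na\nn=u_\top/r_i$ and
$\dv u=\pa_\nn u\cdot\nn+\dv_\top u_\top+2u_\nn/r_i$,
\[
\big(u\cdot\na u-u\dv u\big)\cdot\nn
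=u_\top\cdot\na_\top u_\nn-u_\nn\dv_\top u_\top-\frac{|u_\top|^2+2u_\nn^2}{r_i}.
\]
The outer normal of $\Omega_q$ is $-\nn$, so that
\[
\int_{\Omega_q}\big(2|\D(u)|^2-|\na u|^2-(\dv u)^2\big)
=\sum_i\int_{\pa B_i}\Big(\frac{|u_\top|^2+2u_\nn^2}{r_i}
-2u_\top\cdot\na_\top u_\nn\Big).
\]
If the last term is read as a pairing between $H^{1/2}$ and $H^{-1/2}$, both sides
are continuous on $H^1(\Omega_q)$. The identity thus extends to $u\in V_q$. For such
$u$, we have $u_\nn=s_i+v_i\cdot\nn$ and $\na_\top u_\nn=v_{i,\top}/r_i$, and the
boundary integrand is
\[
r_i^{-1}\big(|u_\top-v_{i,\top}|^2-|v_{i,\top}|^2+2(s_i+v_i\cdot\nn)^2\big).
\]
The means of $|v_{i,\top}|^2$ and $2(s_i+v_i\cdot\nn)^2$ over the sphere are
$\frac23|v_i|^2$ and $2s_i^2+\frac23|v_i|^2$. We conclude with
$|u-v_i|^2=|u_\top-v_{i,\top}|^2+s_i^2$.
\end{proof}

We also record Green's formula for the field $(u\cdot\psi)u\in W^{1,1}(\Omega_q)$: if
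$u\in V_q$ and $\psi\in H^1(\Omega_q)$,
\begin{equation}\label{green}
\int_{\Omega_q}u\cdot(u\cdot\na\psi)=-\int_{\Omega_q}\psi\cdot(u\cdot\na u)
-\sum_i\int_{\pa B_i}(u\cdot\nn)(u\cdot\psi).
\end{equation}

\subsection{Reduction to a fixed domain}\label{secfixed}

Fix $q_0=(x_{0,i},r_{0,i})_i\in\mathcal A$, and write $\delta_0,\Omega_0,H,V,\ell$ for
$\delta(q_0),\Omega_{q_0},H_{q_0},V_{q_0},\ell_{q_0}$. The spaces $H$ and $V$ carry the
$L^2$ and $H^1$ scalar products. Let
\[
K:=\{q:\ |q-q_0|\le\delta_0/14\},\qquad\text{so that}\quad
\delta_0/2\le\delta(q)\le2\delta_0\ \text{ on }K .
\]
For $q\in K$, define
\[
\Theta_q(y):=y+\sum_{i=1}^N\chi_i^{q_0}(y)
\Big(x_i-x_{0,i}+(r_i-r_{0,i})\frac{y-x_{0,i}}{r_{0,i}}\Big).
\]
By \eqref{cutoff}, the Jacobian matrix satisfies
$|\na\Theta_q-\mathrm{Id}|\le\frac12$. Hence $\Theta_q$ is a smooth diffeomorphism of
$\R^3$, equal to the identity outside a fixed compact set. On
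$\overline{B(x_{0,i},r_{0,i})}$ it is the similarity
$y\mapsto x_i+\frac{r_i}{r_{0,i}}(y-x_{0,i})$, so it maps $\Omega_0$ onto $\Omega_q$.
The associated Piola transform is
\[
\cS_qw:=(A_qw)\circ\Theta_q^{-1},\qquad A_q:=J_q^{-1}\na\Theta_q,
\qquad J_q:=\det\na\Theta_q .
\]

\begin{lemma}\label{lemPiola}
The map $\cS_q$ is an isomorphism from $H$ onto $H_q$ and from $V$ onto $V_q$, with
bounds for it and its inverse that are uniform in $q\in K$. Moreover,
\[
\ell_q\cS_qw=L_qw,\qquad\text{where}\quad
(L_qw)_i:=(r_{0,i}/r_i)^2\,(\ell w)_i .
\]
\end{lemma}

\begin{proof}
Clearly $\cS_q$ is an isomorphism between the $L^2$ spaces and between the $H^1$
spaces of $\Omega_0$ and $\Omega_q$, with uniform bounds. For
$f\in C_c^\infty(\R^3)$, changes of variables give
\begin{align*}
\int_{\Omega_q}\cS_qw\cdot\na f&=\int_{\Omega_0}w\cdot\na(f\circ\Theta_q),\\
\frac{r_{0,i}^2}{r_i^2}\int_{\pa B(x_i,r_i)}(s_i+v_i\cdot\nn)f
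&=\int_{\pa B(x_{0,i},r_{0,i})}(s_i+v_i\cdot\nn)\,f\circ\Theta_q .
\end{align*}
So $w$ satisfies \eqref{defH} on $\Omega_0$ if and only if $\cS_qw$ satisfies it on
$\Omega_q$, with coefficients multiplied by $(r_{0,i}/r_i)^2$.
\end{proof}

Let now $q\in C^1([0,t];K)$ and $\psi(s):=\cS_{q(s)}\phi(s)$. The map
$\phi\mapsto\psi$ is an isomorphism from $H^1((0,t)\times\Omega_0)$ onto
$H^1(Q(0,t))$. Differentiating $\psi\circ\Theta_q=A_q\phi$, we find
\begin{equation}\label{chain}
\begin{aligned}
(\na\psi)\circ\Theta_q&=G_q\phi:=\na(A_q\phi)\,(\na\Theta_q)^{-1},\\
(\pa_t\psi)\circ\Theta_q&=A_q\pa_t\phi+\pa_qA_q[\dot q]\,\phi
-(G_q\phi)\,\pa_q\Theta_q[\dot q],
\end{aligned}
\end{equation}
where $\pa_q(\cdot)[\xi]$ is the derivative with respect to $q$ in the direction
$\xi$. Consequently, if $u=\cS_qw$ and $\dot q=L_qw$, then at each time where
$w,\phi\in V$,
\begin{equation}\label{dictionary}
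\int_{\Omega_q}u\cdot\psi=m_q(w,\phi),\qquad
\cR(u,\psi)=m_q(w,\pa_t\phi)+F_q(w,\phi),
\end{equation}
with $m_q(w,\phi):=\int_{\Omega_0}A_qw\cdot A_q\phi\;J_q$ and
\begin{align*}
F_q(w,\phi):={}&\int_{\Omega_0}A_qw\cdot\Big(\pa_qA_q[L_qw]\,\phi
+(G_q\phi)\big(A_qw-\pa_q\Theta_q[L_qw]\big)\Big)J_q\\
&-2\nu\int_{\Omega_0}(G_qw)^{\mathrm{sym}}:G_q\phi\;J_q-\na U(q)\cdot L_q\phi .
\end{align*}
Only two features of these formulas matter. The forms $m_q$ are scalar products on
$H$, uniformly equivalent to the usual one, and smooth in $q$ for the norm of
bilinear forms. And $F_q$ can be written
\begin{equation}\label{structure}
\begin{gathered}
F_q(w,\phi)=\int_{\Omega_0}M_q\,\cN(w)\cdot(\phi,\na\phi)-\na U(q)\cdot L_q\phi,\\
\cN(w):=\big(w,\ \na w,\ \ell w\otimes w,\ w\otimes w\big),
\end{gathered}
\end{equation}
where the matrix $M_q(y)$ is smooth in $(q,y)\in K\times\R^3$ and constant for large
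$|y|$. By \eqref{speed} and $\|w\|_{L^4}\le C\|w\|_H^{1/4}\|w\|_V^{3/4}$,
\begin{equation}\label{boundN}
\|\cN(w)\|_{L^2(\Omega_0)}
\le C\big(\|w\|_V+\|w\|_H^2+\|w\|_H^{1/2}\|w\|_V^{3/2}\big).
\end{equation}

\section{Approximate solutions and compactness}

In Sections \ref{secGal} and \ref{secComp} we prove Proposition \ref{local}, with
$\kappa:=1/(60C_0)$. We keep the notation of Section \ref{secfixed} and set
$I:=(0,\tau)$. Constants $C$ may depend on the data, but not on $n$.

\subsection{Construction of approximate solutions}\label{secGal}

Let $(e_k)_{k\ge1}$ be a Hilbert basis of $V$, and
$V^n:=\operatorname{Span}(e_1,\dots,e_n)$. We look for $q^n(t)$ in the interior of $K$
and $w^n(t)\in V^n$ such that
\begin{equation}\label{galerkin}
\dot q^n=L_{q^n}w^n,\qquad
\frac d{dt}\,m_{q^n}(w^n,e_k)=F_{q^n}(w^n,e_k),\quad k\in\overline{1,n}.
\end{equation}
Initially $q^n(0)=q_0$, and $w^n(0)$ is the $L^2$-orthogonal projection of $u_0$ on
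$V^n$. The matrix $(m_q(e_j,e_k))_{j,k\le n}$ is invertible and smooth in $q$. In the
unknowns $q^n$ and $p_k^n:=m_{q^n}(w^n,e_k)$, system \eqref{galerkin} is therefore an
autonomous differential equation with a smooth right-hand side, and it has a maximal
solution. By linearity, for every $C^1$ function $\phi$ with values in $V^n$,
\begin{equation}\label{galerkin2}
\frac d{dt}\,m_{q^n}(w^n,\phi)=m_{q^n}(w^n,\pa_t\phi)+F_{q^n}(w^n,\phi).
\end{equation}

\paragraph{Energy identity.}
Let $u^n:=\cS_{q^n}w^n$. We drop the index $n$ in this computation. By
\eqref{dictionary} and $\ell_qu=\dot q$, the choice $\phi=w$ in \eqref{galerkin2}
gives
\begin{equation}\label{en1}
\frac d{dt}\int_{\Omega_q}|u|^2=\int_{\Omega_q}u\cdot(\pa_tu+u\cdot\na u)
-2\nu\int_{\Omega_q}|\D(u)|^2-\frac d{dt}U(q).
\end{equation}
On the other hand, the transport formula reads
\[
\frac12\frac d{dt}\int_{\Omega_q}|u|^2=\int_{\Omega_q}u\cdot\pa_tu
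-\frac12\sum_i\int_{\pa B_i}(\dot r_i+\dot x_i\cdot\nn)|u|^2 .
\]
This is classical for smooth fields with bounded support. It extends to $u$ by
\eqref{chain}, upon approximating each $e_k$ in $H^1(\Omega_0)$ by such fields while
keeping the path $q$ fixed. Since $\dot r_i+\dot x_i\cdot\nn=u\cdot\nn$, formula
\eqref{green} with $\psi=u$ shows that the right-hand side equals the first term on
the right of \eqref{en1}. Subtracting and integrating in time, we obtain
\begin{equation}\label{energyn}
\mathcal E(q^n(t),u^n(t))+2\nu\int_0^t\int_{\Omega_{q^n(s)}}|\D(u^n)|^2\,ds
=\mathcal E(q_0,w^n(0))\le E_0 .
\end{equation}

\paragraph{Uniform bounds.}
By \eqref{speed} and \eqref{energyn}, as long as the solution exists,
\[
|\dot q^n|\le C_0(\delta_0/2)^{-3/2}(2E)^{1/2}=4C_0\,\delta_0^{-3/2}E^{1/2}.
\]
For $t\le\tau$, this gives $|q^n(t)-q_0|\le\delta_0/15$. So $q^n$ stays away from
$\pa K$, while $w^n$ stays bounded in $V^n$, and the solution exists on $[0,\tau]$.
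Using \eqref{energyn}, Lemmas \ref{lemKorn} and \ref{lemPiola}, and then
\eqref{boundN}, we get
\begin{equation}\label{bounds}
\|q^n\|_{W^{1,\infty}(I)}+\sup_{[0,\tau]}\|w^n\|_H+\|w^n\|_{L^2(I;V)}
+\|\cN(w^n)\|_{L^{4/3}(I;L^2(\Omega_0))}\le C .
\end{equation}

\subsection{Compactness}\label{secComp}

\paragraph{Weak convergence at every time.}
By \eqref{galerkin}, \eqref{structure} and \eqref{bounds}, for each $k$ the sequence
$(p_k^n)_{n\ge k}$ is bounded in $W^{1,4/3}(I)$. Ascoli's theorem and a diagonal
extraction provide a subsequence along which $q^n\to q$ and $p_k^n\to p_k$ uniformly
on $[0,\tau]$, for all $k$. Fix $t$. Any weak accumulation point $z$ of $w^n(t)$ in
$H$ satisfies
\[
m_{q(t)}(z,e_k)=p_k(t)\qquad\forall k\ge1 .
\]
By Lemma \ref{lemH} the $e_k$ span a dense subspace of $H$, so these relations
determine $z$, which we call $w(t)$. Hence
\begin{equation}\label{weakt}
w^n(t)\rightharpoonup w(t)\quad\text{in }H,\quad\text{for every }t\in[0,\tau].
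\end{equation}
As $q$ and the $p_k$ are continuous, the same argument shows that $w(t')$ tends
weakly to $w(t)$ when $t'\to t$. Also $w(0)=u_0$, because
$p_k(0)=\int_{\Omega_0}u_0\cdot e_k$. By \eqref{bounds} and \eqref{weakt},
$w^n\rightharpoonup w$ in $L^2(I;V)$.

The map $\ell$ is continuous from $H$ to a finite-dimensional space. Thus
$\ell w^n\to\ell w$ pointwise and boundedly, and $\ell w$ is continuous. It follows
that $q\in C^1([0,\tau];K)$ and $\dot q=L_qw$. Setting $u:=\cS_qw$, we obtain a).

The two quadratic terms in \eqref{energyn} are, up to constants, the squared $L^2$
norms of $J_{q^n}^{1/2}A_{q^n}w^n(t)$ on $\Omega_0$ and of
$J_{q^n}^{1/2}(G_{q^n}w^n)^{\mathrm{sym}}$ on $(0,t)\times\Omega_0$. The coefficients
converge uniformly, so both fields converge weakly to the corresponding expressions
in $(q,w)$. Lower semicontinuity of the norm gives b).

\paragraph{Nonlinear terms.}
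Let $\zeta\in C_c^\infty(\Omega_0)$, and extend $z^n:=\zeta(w^n-w)$ by zero to $\R^3$.
By \eqref{weakt} and Rellich's theorem, $z^n(t)\to0$ in $H^{-1}(\R^3)$ for every $t$.
By dominated convergence, $z^n\to0$ in $L^2(I;H^{-1})$. Therefore
\[
\int_I\|z^n\|_{L^2}^2\le\|z^n\|_{L^2(I;H^1)}\,\|z^n\|_{L^2(I;H^{-1})}
\longrightarrow0 .
\]
So $w^n\to w$ in $L^2_{loc}(I\times\Omega_0)$, and $\cN(w^n)\to\cN(w)$ in the sense of
distributions. In view of \eqref{bounds},
\begin{equation}\label{weakN}
\cN(w^n)\rightharpoonup\cN(w)\quad\text{in }L^{4/3}(I;L^2(\Omega_0)).
\end{equation}

\paragraph{Limit $n\to+\infty$.}
Fix $t\in(0,\tau]$ and $\phi\in C^1([0,t];V)$. The $V$-orthogonal projections
$\phi^n$ of $\phi$ on $V^n$ converge to $\phi$ in $C^1([0,t];V)$. We insert $\phi^n$
in \eqref{galerkin2} and integrate over $(0,t)$. The terms in $m_{q^n}$ converge by
\eqref{weakt}. The term in $F_{q^n}$ converges by \eqref{structure} and
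\eqref{weakN}, since $M_{q^n}\to M_q$ uniformly. We find
\[
m_{q(t)}(w(t),\phi(t))-m_{q_0}(u_0,\phi(0))
=\int_0^t\big(m_q(w,\pa_t\phi)+F_q(w,\phi)\big)\,ds .
\]
By \eqref{dictionary}, this is \eqref{VF} for $\psi=\cS_q\phi$.

\paragraph{General test fields.}
Let $\psi$ be any test field on $(0,t)$. Then $\phi:=\cS_q^{-1}\psi$ belongs to
$H^1((0,t)\times\Omega_0)\cap L^2(0,t;V)$. Reflecting $\phi$ across the endpoints of
$(0,t)$ and mollifying in time, we approximate it in $H^1((0,t)\times\Omega_0)$ by
elements of $C^1([0,t];V)$. It is thus enough to check that each term of \eqref{VF}
is continuous in $\psi$ for the norm of $H^1(Q(0,t))$.

Extend $\phi$ to $\R^4$. The embeddings
$H^1(\R^4)\subset C_b(\R;H^{1/2}(\R^3))$ and $H^{1/2}(\R^3)\subset L^2\cap L^3$ give
\begin{equation}\label{trace}
\sup_{s\in[0,t]}\big(\|\psi(s)\|_{L^2}+\|\psi(s)\|_{L^3}\big)
\le C\|\psi\|_{H^1(Q(0,t))},
\end{equation}
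with $C$ depending also on $t$. Together with \eqref{speed}, this settles all terms
except the convective one. For the latter, \eqref{green} and
$|u\cdot\nn|\le|\dot q|\le C$ yield, at almost every time,
\begin{equation}\label{convective}
\begin{aligned}
\Big|\int_{\Omega_q}u\cdot(u\cdot\na\psi)\Big|
&\le\|u\|_{L^6}\|\na u\|_{L^2}\|\psi\|_{L^3}
+C\|u\|_{L^2(\pa\Omega_q)}\|\psi\|_{L^2(\pa\Omega_q)}\\
&\le C\|u\|_{H^1}^2\|\psi\|_{L^3}+C\|u\|_{H^1}\|\psi\|_{H^1}.
\end{aligned}
\end{equation}
The Sobolev and trace constants are uniform in $q\in K$, because
$\Omega_q=\Theta_q(\Omega_0)$. By \eqref{trace}, the time integral of the right-hand
side is at most $C\|\psi\|_{H^1(Q(0,t))}$. This proves c), and Proposition
\ref{local}. \qed

\subsection{Extension of the solution up to collision}

We now prove Theorem \ref{thm}. Let $t_0:=0$. Suppose that $(q,u)$ is known up to
time $t_k$, with $q(t_k)\in\mathcal A$, $u(t_k)\in H_{q(t_k)}$ and
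$\mathcal E(q(t_k),u(t_k))\le E_0$. Proposition \ref{local}, applied to these data
with $E=E_0$, continues $(q,u)$ up to
\[
t_{k+1}:=t_k+\kappa\,\delta(q(t_k))^{5/2}E_0^{-1/2},
\]
and the same three properties hold at $t_{k+1}$. This defines $(q,u)$ on $[0,T_*)$,
where $T_*:=\lim_k t_k$.

By a), $q$ is $C^1$ and $\dot q=\ell_qu$. Any $t<T_*$ is reached in finitely many
steps, and a test field on $(0,t)$ has the same trace on both sides of each $t_k<t$.
Adding the relations b), and then the relations c), over these steps, we obtain
\eqref{energy} and \eqref{VF} at time $t$. From \eqref{energy} and Lemma
\ref{lemKorn},
\[
\sup_{t<T_*}\|u(t)\|_{L^2(\Omega(t))}^2\le2E_0,\qquad
\nu\int_0^{T_*}\int_{\Omega(t)}|\na u|^2\,dt\le E_0 .
\]
Hence $(q,u)$ is a weak solution on $[0,T)$ for every finite $T\le T_*$.

Assume finally that $T_*<+\infty$. Then $t_{k+1}-t_k\to0$, that is,
$\delta(q(t_k))\to0$. As $\delta(q(t))\le2\delta(q(t_k))$ on $[t_k,t_{k+1}]$, we get
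$\delta(q(t))\to0$ as $t\to T_*$. But $U(q(t))\le E_0$ and $\gamma>1$, so the radii
are bounded away from zero. It is therefore the smallest distance between two bubbles
that tends to zero, which is \eqref{collision}. \qed

\end{document}
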